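\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\bF{{\mathbf F}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\clref[1]{Claim~\ref{clm:#1}}

\title{Families whose traces on all sets of linear size are $k$-Sperner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k,l)$ be the largest size of a family $\cF\subseteq 2^{[n]}$ none of whose traces on $l$-sets contains a chain of length $k+1$. Patk\'os proved that for fixed $l\ge k$ and large $n$ this number equals the Sauer bound $\sum_{i<k}\binom ni$. We find the full range of $l$ in which this is true. For every $k\ge3$ the Sauer bound is exact up to
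$$l=\frac{k+2}{2^{k+1}}\,n+\Theta(\sqrt n),$$
and for $k=2$ it is exact up to $n/2+O(\sqrt n)$. Past this point we determine $\log f(n,k,l)$ up to a logarithmic factor. In particular, $f$ becomes superpolynomial once $l$ exceeds the threshold by $\omega(\sqrt n)$, and exponential once it does so by $\Omega(n)$. Every poset other than an antichain has a threshold between polynomial and exponential growth, and we give a formula for it. Finally, for fixed $k$ and $t$ we show that $f(n,k,n-t)/2^n$ lies between constant multiples of $n^{-2t/k-1/2}$ and $n^{-2\lfloor t/(k+2)\rfloor}$.
\end{abstract}

\section{Introduction}

As usual, $[n]=\{1,\dots,n\}$ and $2^X$ is the power set of $X$. The symbols $\binom Xi$, $\binom X{\le i}$ and $\binom X{\ge i}$ stand for the families of subsets of $X$ with exactly, at most and at least $i$ elements. A family is \textit{$k$-Sperner} if it has no chain $F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k$ of length $k+1$. We put
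$$\Phi(n,k)=\sum_{i=0}^{k-1}\binom ni\qquad\text{and}\qquad \alpha_k=\frac{k+2}{2^{k+1}}.$$

Extending the theorem of Sperner \cite{S}, Erd\H os \cite{E} showed that no $k$-Sperner family in $2^{[n]}$ is larger than the union of the $k$ middle levels. A second classical result concerns the \textit{trace} $\cF|_L=\{F\cap L:F\in\cF\}$. We say that $\cF$ \textit{shatters} $L$ if $\cF|_L=2^L$. Sauer \cite{Sa}, Shelah \cite{Sh}, and Vapnik and Chervonenkis \cite{VC} proved that a family of more than $\Phi(n,k)$ subsets of $[n]$ shatters a $k$-set. Pajor \cite{Pa} strengthened this: every family shatters at least as many sets as it has members.

Patk\'os \cite{P1} introduced a function that connects the two results. A family $\cF\subseteq2^{[n]}$ is \textit{$l$-trace $k$-Sperner} if $\cF|_L$ is $k$-Sperner for each $L\in\binom{[n]}l$, and $f(n,k,l)$ is the largest size of such a family. For $l\ge k$ this function is non-decreasing in $l$. Its last value $f(n,k,n)$ is given by the theorem of Erd\H os, and its first values are given by the following theorem.

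\begin{theorem}[Patk\'os \cite{P1}]\label{thm:old}
Fix $k\le l$ and let $n$ be large. Then $f(n,k,l)=\Phi(n,k)$, and the only extremal families are $\binom{[n]}{\le k-1}$ and $\binom{[n]}{\ge n-k+1}$.
\end{theorem}

Later work dealt with uniform families \cite{T} and with the case $l=n-t$ for fixed $t$. For $t<k$ the asymptotics of $f(n,k,n-t)$ were found in \cite{P2}, and the exact value for $t=1$ in \cite{P3}. We know of no earlier result that says where, between these two ends, the Sauer bound stops being valid or polynomial growth turns into exponential growth. Our main theorem answers the first question.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there are $c,C>0$ such that the following holds for all large $n$. Let $l_0=\alpha_kn+c\sqrt n$ if $k\ge3$, and let $l_0=n/2-\sqrt n$ if $k=2$.

(i) If $k\le l\le l_0$, then $f(n,k,l)=\Phi(n,k)$, and the only extremal families are $\binom{[n]}{\le k-1}$ and $\binom{[n]}{\ge n-k+1}$.

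(ii) If $\alpha_kn+C\sqrt n\le l\le n$, then $f(n,k,l)>n^k>\Phi(n,k)$.
\end{theorem}

For example, for large $n$ any $\binom n2+n+2$ subsets of $[n]$ have a trace on more than $5n/16$ points that contains a chain of length four. Neither the number of sets nor the constant $5/16$ can be improved. For $k\ge 3$, the theorem also shows that the conclusion of \tref{old} holds from $n=l/\alpha_k-\Theta(\sqrt l)$ on.

The second question has the same answer as the first.

\begin{theorem}\label{thm:growth}
For every $k\ge2$ there are $c,C>0$ such that if $l=\alpha_kn+\tau\le n$ and $\tau\ge C\sqrt n$, then
$$c\max\left\{\frac{\tau\log n}{\sqrt n},\ \frac{\tau^2}n\right\}\le\log f(n,k,l)\le C\,\frac{\tau^2}n\log\frac{2n}\tau .$$
\end{theorem}

Thus, for $l\ge k$, the function $f(n,k,l)$ is polynomial in $n$ exactly when $l\le\alpha_kn+O(\sqrt n)$. It is exponential exactly when $l\ge\alpha_kn+\Omega(n)$. The logarithmic gap in \tref{growth} has the same form as the gap between the Gilbert--Varshamov and linear programming bounds for codes of distance close to $n/2$.

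Gerbner, Patk\'os and Vizer \cite{GPV} replaced the chain by an arbitrary finite poset $P$. A copy of $P$ in a family is an injective order-preserving image of $P$. Let $Tr_l(n,P)$ be the largest size of a family in $2^{[n]}$ with no copy of $P$ in its traces on $l$-sets. Let $Tr(n,P)$ be the largest size of a family with no copy of $P$ in any trace; by the Sauer lemma this is polynomially bounded in $n$. Define $\alpha(P)$ as the minimum, over $p\in[0,1]$, of the probability that a $p$-random subset of $P$ is an up-set.

\begin{theorem}\label{thm:poset}
Let $P$ be a poset that is not an antichain, and let $\eps>0$ be fixed. If $|P|^2\le l\le(\alpha(P)-\eps)n$, then $Tr_l(n,P)=\Theta(Tr(n,P))$. If $(\alpha(P)+\eps)n\le l\le n$, then $Tr_l(n,P)\ge e^{\Omega(n)}$.
\end{theorem}

Our last result is about $l=n-t$ with $t\ge k$. In \cite{P2} it was proved that $f(n,k,n-t)=O(n^{-1/3}\binom n{\lfloor n/2\rfloor})$ in this range, and it was conjectured that the correct exponent is $-(t-k+1)$. We show that for large $k$ and $t/k$ the exponent is $-(2+o(1))t/k$.

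\begin{theorem}\label{thm:top}
For all positive integers $k,t$ there are $c,C>0$ such that for large $n$
$$c\,n^{-2t/k}\binom n{\lfloor n/2\rfloor}\le f(n,k,n-t)\le C\,n^{-2\lfloor t/(k+2)\rfloor}\,2^n .$$
\end{theorem}

We do not determine the exact exponent. The lower bound is a deletion argument; the upper bound is the substantial part.

Several of our tools come from elsewhere. The use of Ramsey's theorem to locate the point where exponentially large codes appear goes back to Blinovsky's work on list decoding \cite{Bl}; see also \cite{ABP,ZBJ}. \lref{ramsey} and \tref{poset} are in that spirit. That method does not control members that are close to each other, and it leaves an error of $o(n)$. These two difficulties are the subject of Lemmas \ref{lem:near} and \ref{lem:far}. We also use $\eps$-nets \cite{HW}, known bounds on spherical codes \cite{KL,L}, dual BCH codes, and the sunflower method \cite{ER,Fu}.

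\medskip

\textbf{Notation.} The \textit{distance} of two sets is $|F\triangle G|$. The vector $\chi_F\in\{-1,1\}^n$ has $\chi_F(x)=1$ exactly when $x\in F$. The \textit{pattern} of an element $x$ in a sequence of sets is the $0$-$1$ word that records which of the sets contain $x$.

Let $\bF=(F_0,\dots,F_k)$. An element is \textit{monotone} if its pattern is non-decreasing, and $m(\bF)$ is the number of monotone elements of $[n]$. Thus
\begin{equation}\label{eq:cost}
n-m(\bF)=\Big|\bigcup_{i=1}^k(F_{i-1}\setminus F_i)\Big|.
\end{equation}
An element is an \textit{$i$-step} if it belongs to $F_j$ exactly for $j\ge i$. We call $\bF$ a \textit{ladder} if it has an $i$-step for each $i\in[k]$. The traces of $F_0,\dots,F_k$ on $L$ increase strictly if and only if $L$ consists of monotone elements and contains an $i$-step for each $i$. Hence for $k\le l\le n$:
\begin{center}
\textit{$\cF$ is $l$-trace $k$-Sperner if and only if $m(\bF)<l$ for every ladder $\bF$ in $\cF$.}
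\end{center}
Complementing all sets and reversing their order preserves ladders and the value of $m$.

Statements containing $o(\cdot)$ refer to an arbitrary sequence of instances with $n\to\infty$. In Section 2 we write $\alpha=\alpha_k$, and constants in $O(\cdot)$ depend only on $k$ unless stated otherwise.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:growth}}

Fix $k\ge2$. Call a family \textit{narrow} if all its distances are at most $n/(4k)$. Call it \textit{separated} if all distances between distinct members exceed $n/(8k)$.

Let $\cF$ be $l$-trace $k$-Sperner with $k\le l\le3n/4$. By (\ref{eq:cost}), a narrow subfamily of $\cF$ contains no ladder. Therefore it shatters no $k$-set and has at most $\Phi(n,k)$ members. By considering the balls around the members of a maximal separated subfamily, we see that one of the following holds.
\begin{itemize}
\item[(A)] $\cF$ is a union of at most $\log n$ narrow families.
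\item[(B)] $\cF$ has a separated subfamily with at least $\log n$ members.
\end{itemize}
We start with (A). The idea is that if $\cF$ reaches the Sauer bound, then almost every $(k-1)$-set is shattered by a subfamily of very small diameter. Such subfamilies turn any two distant members into a forbidden ladder.

\begin{lemma}\label{lem:near}
Let $d=k-1$, let $k\le l\le n/2-n^{1-1/(2d)}$, and let $n$ be large. If an $l$-trace $k$-Sperner family $\cF$ satisfies (A) and $|\cF|\ge\Phi(n,k)$, then $\cF$ is $\binom{[n]}{\le k-1}$ or $\binom{[n]}{\ge n-k+1}$.
\end{lemma}

\begin{proof}
By (A) we have $|\cF|\le\Phi(n,k)\log n\le n^k$. Put $D=n^{1-2/(3d)}\log^2n$, and form a set $R$ by drawing $\lfloor n^{2/(3d)}\rfloor$ independent uniform elements of $[n]$. A given set of size at least $D$ is missed with probability at most $e^{-(\log^2n)/2}$. So we can fix $R$ that meets every difference $F\setminus G$ of size at least $D$, where $F,G\in\cF$.

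Partition $\cF$ into \textit{classes} according to the trace on $R$. Members $F,G$ of one class satisfy $|F\setminus G|<D$. By the Sauer lemma each narrow subfamily has $O(|R|^d)$ traces on $R$. Hence there are $O(n^{2/3}\log n)=o(n)$ classes.

Every ladder in $\cF$ has more than $n-l\ge n/2+(k+2)D$ non-monotone elements. By (\ref{eq:cost}) no ladder lies in one class, so no class shatters a $k$-set. Moreover:
\begin{itemize}
\item[$(*)$] if $F_0,\dots,F_{i-1}$ lie in one class, $F_i,\dots,F_k$ lie in one class, and $(F_0,\dots,F_k)$ is a ladder, then $|F_{i-1}\setminus F_i|>n/2+2D$.
\end{itemize}

\begin{claim}\label{clm:once}
No $d$-set is shattered by two classes.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that the classes of $A$ and $B$ are different and both shatter the $d$-set $S$. We may choose the names so that $|A\setminus B|\le n/2$ and $R$ meets $B\setminus A$. Indeed, first arrange that $|A\setminus B|\le n/2$. If $R$ misses $B\setminus A$, then $|B\setminus A|<D$ and $R$ meets $A\setminus B$, so we exchange $A$ and $B$.

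Take $F_0$ in the class of $A$ with $F_0\cap S=\emptyset$. Take $F_1,\dots,F_k$ in the class of $B$ whose traces on $S$ form a maximal chain from $\emptyset$ to $S$. An element of $R\cap(B\setminus A)$ is a $1$-step, and $S$ provides the other steps. So we have a ladder with $|F_0\setminus F_1|\le|A\setminus B|+2D\le n/2+2D$, contrary to $(*)$.
\end{proof}

Apply Pajor's theorem to each class. Sets of size less than $d$ contribute $o(n)\cdot O(n^{d-1})=o(n^d)$ in total, and by \clref{once} each $d$-set contributes at most once. As $|\cF|\ge\binom nd$, all but $o(n^d)$ of the $d$-sets are shattered by some class.

\begin{claim}\label{clm:narrow}
The family $\cF$ is narrow.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $G,H\in\cF$ with $|G\setminus H|$ as large as possible, and suppose that $|G\setminus H|>n/(8k)$. Then $G\setminus H$ has $\Omega(n^d)$ subsets of size $d$, so one of them, say $S$, is shattered by a class. Take $F_0,\dots,F_d$ in this class whose traces on $S$ form a maximal chain from $\emptyset$ to $S$. These sets agree outside a set of size at most $2dD=o(n)$. Hence some $y\in G\setminus H$ belongs to all of them or to none of them.

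If $y$ belongs to none, then $(F_0,\dots,F_d,G)$ is a ladder, and $(*)$ gives $|F_d\setminus G|>n/2$. If $y$ belongs to all, then $(H,F_0,\dots,F_d)$ is a ladder, and $(*)$ gives $|H\setminus F_0|>n/2$. In both cases the choice of $G$ and $H$ implies $|G\setminus H|>n/2$. This is impossible, because $G\setminus H$ is disjoint from both $F_d\setminus G$ and $H\setminus F_0$.
\end{proof}

By \clref{narrow} the family $\cF$ contains no ladder at all, so it is $k$-trace $k$-Sperner. \tref{old} with $l=k$ finishes the proof.
\end{proof}

For (B) we need the following form of the Ramsey argument. We write $|w|$ for the number of ones in a word $w$.

\begin{lemma}\label{lem:ramsey}
Fix $h\ge1$ and $\eps>0$. Suppose that $|\cH|\to\infty$ and that distinct members of $\cH\subseteq2^{[n]}$ have distance more than $\eps n$. Then there is a subfamily $\cH'$ with the following properties. Let $p_x$ be the proportion of its members that contain $x$, and let $H_1,\dots,H_h$ be independent uniform members of $\cH'$.

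(i) For $T\subseteq[n]$ and $w\in\{0,1\}^h$, the number of $x\in T$ with pattern $w$ in $(H_1,\dots,H_h)$ is, with probability $1-o(1)$, within $o(n)$ of its mean $\sum_{x\in T}p_x^{|w|}(1-p_x)^{h-|w|}$. The error terms are uniform in $T$.

(ii) For $T=[n]$ each of these means is at least $(\eps/3)^hn$, provided $n$ is large.
\end{lemma}

\begin{proof}
Colour each pair of members by its distance, rounded to a multiple of $n/q$, where $q\to\infty$ slowly enough. Ramsey's theorem gives $\cH'$ with $|\cH'|\to\infty$ in which all distances are $\rho+o(n)$ for some $\rho\ge\eps n$.

The vectors $e_H=\mathbf 1_H-(p_x)_x$ have average zero, and $\|e_H-e_{H'}\|^2=\rho+o(n)$ for $H\ne H'$. Averaging gives $\|e_H\|^2=\rho/2+o(n)$, and then $\ip{e_H}{e_{H'}}=o(n)$ for $H\ne H'$. So the largest eigenvalue of their Gram matrix is at most $n+|\cH'|\cdot o(n)$. Consequently, for every $g\in[-1,1]^n$,
$$\E\ip{e_{H_i}}g^2\le\big(n/|\cH'|+o(n)\big)\|g\|^2=o(n^2).$$
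The count in (i) equals $\sum_{x\in T}\prod_i\xi_i(x)$, where $\xi_i$ is $\mathbf 1_{H_i}$ or $1-\mathbf 1_{H_i}$. Replace the $\xi_i$ by their means one after the other. The $i$th replacement changes the sum by $\ip{e_{H_i}}g$ for some $g\in[-1,1]^n$ independent of $H_i$. Chebyshev's inequality now gives (i).

Finally, $\sum_xp_x(1-p_x)=\E\|e_{H_1}\|^2\ge\eps n/3$. Each mean in (ii) is at least $\sum_x(p_x(1-p_x))^h$, so (ii) follows by convexity.
\end{proof}

The next lemma says that in case (B) the whole of $\cF$, and not only its separated part, behaves like a spherical code.

\begin{lemma}\label{lem:far}
Let $\cF$ be an $l$-trace $k$-Sperner family of size $N$ that satisfies (B), where $k\le l\le\alpha n+\tau$ and $|\tau|=o(n)$. Put $\tau'=\max\{\tau,0\}+n/N$. Then for large $n$

(i) $\tau\ge-O(n/N)$;

(ii) there are $N$ unit vectors in $\mathbb R^n$ whose pairwise inner products are at most $O(\tau'/n)$.
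\end{lemma}

\begin{proof}
Let $\overline m(\bF)$ be the average of $m$ over the $(k+1)!$ orderings of $\bF$. An element that lies in $j$ of the sets is monotone in a proportion
$$\binom{k+1}j^{-1}=(k+2)\int_0^1\theta^j(1-\theta)^{k+1-j}\,d\theta$$
of the orderings. Hence, with $u$ uniform on $[-1,1]$,
\begin{equation}\label{eq:beta}
\overline m(\bF)=\alpha\sum_{x=1}^n\E_u\prod_{i=0}^k\big(1+u\chi_{F_i}(x)\big).
\end{equation}
Suppose that $F_0,\dots,F_k$ are drawn independently from a distribution with $\E\chi_F(x)=\mu_x$. The odd moments of $u$ vanish and $\binom{k+1}2\E u^2\ge1$, so
\begin{equation}\label{eq:mean}
\E\,m(\bF)=\E\,\overline m(\bF)=\alpha\sum_x\E_u(1+u\mu_x)^{k+1}\ge\alpha n+\alpha\sum_x\mu_x^2 .
\end{equation}

\begin{claim}\label{clm:code}
Uniformly over distinct $G,G'\in\cF$ we have $|G|=n/2+o(n)$ and $\ip{\chi_G}{\chi_{G'}}\le o(n)$.
\end{claim}

\begin{proof}[Proof of Claim]
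Apply \lref{ramsey} with $h=k+1$ to the separated subfamily. With probability $1-o(1)$ the sequence $(H_1,\dots,H_{k+1})$ is a ladder whose value of $m$ is within $o(n)$ of the mean. So (\ref{eq:mean}) gives $\sum_x(2p_x-1)^2=o(n)$. It follows that, for any given set $T$ and any $j\le k+1$, with probability $1-o(1)$ each pattern in $(H_1,\dots,H_j)$ occurs $2^{-j}|T|+o(n)$ times on $T$.

Let $G\in\cF$ with $|G|\le n/2$. With probability $1-o(1)$ the sequence $(G,H_1,\dots,H_k)$ is a ladder with
$$m=\frac{(k+1)(n-|G|)+|G|}{2^k}+o(n)=\alpha n+\frac k{2^k}\Big(\frac n2-|G|\Big)+o(n).$$
Therefore $|G|\ge n/2-o(n)$. Complementation gives $|G|\le n/2+o(n)$ for all $G\in\cF$.

Now let $G\ne G'$ and $\ip{\chi_G}{\chi_{G'}}=\gamma n$ with $\gamma\ge0$. Fix $y\in G\triangle G'$. Complementing all sets if necessary, we may assume that at least half of the members of $\cH'$ contain $y$. Exchanging $G$ and $G'$ if necessary, we may assume that $y\in G'\setminus G$. Up to $o(n)$, both $G\cap G'$ and $[n]\setminus(G\cup G')$ have $(1+\gamma)n/4$ elements, and $G'\setminus G$ has $(1-\gamma)n/4$ elements.

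With probability at least $2^{-(k-1)}-o(1)$, the sets $H_1,\dots,H_{k-1}$ all contain $y$ and their patterns are equidistributed on these three sets. Then $(G,G',H_1,\dots,H_{k-1})$ is a ladder: $y$ is a $1$-step, and the other steps occur outside $G\cup G'$. For this ladder
$$m=\frac{k(1+\gamma)+(1-\gamma)+(1+\gamma)}{2^{k+1}}\,n+o(n)=\alpha n+\frac{k\gamma}{2^{k+1}}\,n+o(n).$$
Hence $\gamma=o(1)$.
\end{proof}

Call a sequence of $k+1$ sets \textit{full} if all $2^{k+1}$ patterns occur. Every ordering of a full sequence in $\cF$ is a ladder, so such a sequence has $\overline m<l$.

\begin{claim}\label{clm:full}
A sequence of $k+1$ independent uniform members of $\cF$ is full with probability $1-O(1/N)$. The same holds if the first two terms are fixed distinct members $F,G$ with $\ip{\chi_F}{\chi_G}\ge-n/2$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\beta>0$ and let $|T|\ge\beta n$. Suppose that $j$ members $F$ satisfy $\ip{\chi_F}{\mathbf 1_T}\ge|T|/3$. The Cauchy--Schwarz inequality, applied to the sum of their vectors, and \clref{code} give
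$$(j|T|/3)^2\le|T|\,\big(jn+j^2o(n)\big).$$
So $j\le10/\beta$ for large $n$. The same bound holds with the opposite sign. Thus all but $20/\beta$ members split $T$ into two parts of size at least $|T|/3$.

Expose the random sets one at a time, and apply this observation to every cell of the Venn diagram of the earlier sets. This proves the first statement. For the second, note that by \clref{code} each of the four cells of $F,G$ has at least $n/10$ elements.
\end{proof}

From now on $\mu_x$ is the average of $\chi_F(x)$ over $\cF$. Since $\overline m\le n$ always holds, \clref{full} and (\ref{eq:mean}) give
$$\alpha n+\alpha\sum_x\mu_x^2\le\alpha n+\tau+O(n/N).$$
This proves (i). It also shows that $\sum_x\mu_x^2=O(\tau')$, which is $o(n)$ because $N\ge\log n$.

Define
$$a_x=\E_u(1+u\mu_x)^{k-1},\qquad b_x=\E_u\,u(1+u\mu_x)^{k-1},\qquad c_x=\E_u\,u^2(1+u\mu_x)^{k-1}.$$
Then $a_x\ge1$, $b_x=O(|\mu_x|)$ and $1/3\le c_x\le1/3+O(\mu_x^2)$. To each $F\in\cF$ assign the vector $v_F$ with coordinates
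$$v_F(x)=\sqrt{c_x}\,\chi_F(x)+b_x/\sqrt{c_x}.$$
We have $\|v_F-\chi_F/\sqrt3\|^2=o(n)$. So $\|v_F\|^2=n/3+o(n)$, and $\ip{v_F}{v_G}<0$ whenever $\ip{\chi_F}{\chi_G}<-n/2$.

For any other pair of distinct members $F,G$, take $F_2,\dots,F_k$ at random from $\cF$. By (\ref{eq:beta}),
\begin{align*}
\E\,\overline m(F,G,F_2,\dots,F_k)&=\alpha\sum_x\Big(a_x+b_x\big(\chi_F(x)+\chi_G(x)\big)+c_x\chi_F(x)\chi_G(x)\Big)\\
&=\alpha\ip{v_F}{v_G}+\alpha\sum_x\big(a_x-b_x^2/c_x\big)\\
&\ge\alpha\ip{v_F}{v_G}+\alpha n-O(\tau').
\end{align*}
By \clref{full} the left-hand side is at most $\alpha n+O(\tau')$. Thus $\ip{v_F}{v_G}\le O(\tau')$ for all distinct $F,G$. Normalizing the vectors gives (ii).
\end{proof}

The following bounds are due to Levenshtein \cite{L} and to Kabatiansky and Levenshtein \cite{KL}. We include short proofs of the weak forms that we need.

\begin{lemma}\label{lem:sphere}
Let $n\ge25$, and let $N$ unit vectors in $\mathbb R^n$ have pairwise inner products at most $\sigma$.

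(i) If $\sigma\le1/(2\sqrt n)$, then $N\le4n^{3/2}$.

(ii) If $1/\sqrt n\le\sigma\le1/5$, then $\log N=O(\sigma^2n\log(1/\sigma))$.
\end{lemma}

\begin{proof}
Let $(z_{ij})$ be the Gram matrix. For (i), put $a=n^{-1/2}$ and
$$p(z)=(z-a/2)(z+a)^2=z^3+\tfrac32az^2-\tfrac12a^3.$$
We have $\sum z_{ij}^3\ge0$ and $\sum z_{ij}^2\ge N^2/n$, while $p(z_{ij})\le0$ for $i\ne j$. Hence $a^3N^2\le\sum p(z_{ij})\le Np(1)\le4N$.

For (ii), let $Q_0=1,Q_1,\dots$ be the Gegenbauer polynomials, orthonormal for the distribution of the inner product of two random unit vectors. We use four standard facts:
\begin{itemize}
\item $\sum_{i,j}Q_r(z_{ij})\ge0$ for every $r$;
\item products of the $Q_j$ are non-negative combinations of the $Q_j$;
\item $\sum_{j\le r}Q_j(1)^2\le\binom{n+r}r$;
\item $zQ_j=a_{j+1}Q_{j+1}+a_jQ_{j-1}$, where $a_j^2=\frac{j(n+j-3)}{(n+2j-2)(n+2j-4)}$.
\end{itemize}
Put $r=\lceil24\sigma^2n\rceil\le n$, so that $a_r^2\ge r/(6n)\ge4\sigma^2$. The tridiagonal matrix of the recurrence on the indices $0,\dots,r$ has largest eigenvalue $\theta\ge a_r\ge2\sigma$, with a non-negative unit eigenvector $(e_j)$. The polynomial $Q=\sum_{j\le r}e_jQ_j$ satisfies $(z-\theta)Q=a_{r+1}e_rQ_{r+1}$. Therefore $p=(z-\sigma)Q^2$ is a non-negative combination of the $Q_j$, and the coefficient of $Q_0$ is $\theta-\sigma\ge\sigma$. It follows that
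$$\sigma N^2\le\sum p(z_{ij})\le NQ(1)^2\le N\binom{n+r}r,$$
which gives (ii).
\end{proof}

The constructions come from linear codes. The \textit{bias} of a word $w\in\mathbb F_2^n$ is $|\sum_x(-1)^{w_x}|$, and we identify words with subsets of $[n]$.

\begin{lemma}\label{lem:linear}
Let $r\ge1$ and $0<b<n$. Suppose that a linear map $\mathbb F_2^r\to\mathbb F_2^n$ sends every non-zero vector to a word of bias at most $b$. Then $f(n,k,l)\ge2^{r-1}$ whenever $\max\{k,\alpha n+(k+2)b\}\le l\le n$.
\end{lemma}

\begin{proof}
The map is injective because $b<n$. Let $\cF$ be the image of the vectors with first coordinate $1$. The members of a ladder are affinely independent, as one sees on its $k$ steps. In $\cF$ they lie in an affine subspace that avoids $0$, so they are even linearly independent. Hence every non-empty sum of them has bias at most $b$. By Fourier expansion, each pattern occurs fewer than $n/2^{k+1}+b$ times. There are $k+2$ monotone patterns, so $m<\alpha n+(k+2)b$.
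\end{proof}

\begin{proof}[Proof of \tref{growth}]
For the lower bounds we apply \lref{linear} with $b=\tau/(k+2)$. Under a random linear map, a given non-zero vector gets bias more than $b$ with probability at most $2e^{-b^2/(2n)}$. So a suitable map exists with $r=\lfloor b^2/(2n)\rfloor-1$. This gives $\log f=\Omega(\tau^2/n)$.

Next put $g=\lfloor b/(9\sqrt n)\rfloor$ and $r=\lfloor\frac g2\log_2n\rfloor$. Write $n$ as a sum of distinct powers of $2$, and split the coordinates into blocks of these sizes. On a block of size $2^j\ge\sqrt n$ use the dual BCH words
$$\big(\operatorname{Tr}(a_1z+a_2z^3+\dots+a_gz^{2g-1})\big)_{z\in\mathbb F_{2^j}},\qquad (a_1,\dots,a_g)\in\mathbb F_{2^j}^g .$$
By the Weil--Carlitz--Uchiyama bound \cite{CU}, such a word has bias at most $(2g-2)2^{j/2}$ unless all $a_i$ vanish. Since $gj\ge r$, we can embed $\mathbb F_2^r$ linearly in the coefficient space of each of these blocks. Put zeros on the other blocks, which contain fewer than $2\sqrt n$ coordinates in total. Every non-zero vector then gets bias at most
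$$2g\sum_{2^j\le n}2^{j/2}+2\sqrt n\le9g\sqrt n\le b.$$
This gives $\log f=\Omega(\tau\log n/\sqrt n)$.

Suppose that the upper bound fails for every $C$. Then there is a sequence of $l$-trace $k$-Sperner families $\cF$, with $\tau\ge\sqrt n$, along which the ratio of $\log|\cF|$ to $(\tau^2/n)\log(2n/\tau)$ tends to infinity. Since $|\cF|\le2^n$, we have $\tau=o(n)$. Since $(\tau^2/n)\log(2n/\tau)\ge\frac12\log n$, the size of $\cF$ is superpolynomial. This excludes (A), so (B) holds. Now \lref{far}(ii) gives $|\cF|$ unit vectors with inner products at most $O(\tau/n)$, and \lref{sphere}(ii) shows that the ratio is bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \tref{main}]
Part (ii) follows from the lower bound of \tref{growth} by taking $C$ large.

For (i), the two listed families have size $\Phi(n,k)$ and contain no ladder. Conversely, let $\cF$ be $l$-trace $k$-Sperner with $k\le l\le l_0$ and $|\cF|\ge\Phi(n,k)>n$. Suppose first that (B) holds. If $k=2$, then \lref{far}(i) with $\tau=-\sqrt n$ gives a contradiction for large $n$. If $k\ge3$, then \lref{far}(ii) with $\tau=c\sqrt n$ gives $|\cF|$ unit vectors with inner products at most $O((c\sqrt n+1)/n)$. For a small enough $c=c(k)$ this is at most $1/(2\sqrt n)$. So $|\cF|\le4n^{3/2}<\Phi(n,k)$ by \lref{sphere}(i), again a contradiction.

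Hence (A) holds. The condition on $l$ in \lref{near} is exactly $l\le l_0$ when $k=2$. For $k\ge3$ it follows from $\alpha_k\le5/16$. That lemma completes the proof.
\end{proof}

\section{Proof of \tref{poset}}

Put $h=|P|$. For sets $(F_a)_{a\in P}$, call $x$ \textit{good} if $\{a:x\in F_a\}$ is an up-set of $P$. The traces of these sets on $L$ form a copy of $P$ exactly when $L$ consists of good elements and the traces are distinct.

Let $h^2\le l\le(\alpha(P)-\eps)n$. The inequality $Tr(n,P)\le Tr_l(n,P)$ holds by definition. Let $\cF$ have no copy of $P$ in its traces on $l$-sets, and let $\cH\subseteq\cF$ be a maximal subfamily with all distances greater than $\eps n/(2h)$.

We claim that $|\cH|$ is bounded in terms of $P$ and $\eps$. Otherwise \lref{ramsey} provides sets $(H_a)_{a\in P}$ in which every pattern occurs and at least $\alpha(P)n-o(n)$ elements are good. Choose $l$ good elements so that each principal up-set of $P$ is the pattern of one of them. The traces on this $l$-set are distinct, so they form a copy of $P$, a contradiction.

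Thus $\cF$ is a union of boundedly many families with all distances at most $\eps n/h$. Suppose that $h$ members of one of them form a copy of $P$ in the trace on some set $X$. At most $h^2$ elements of $X$ suffice to distinguish these members, and these elements are good. The $h$ members agree on at least $(1-\eps)n\ge l$ elements, which are also good. So there is a copy of $P$ in the trace on an $l$-set, a contradiction. Each of the families therefore has at most $Tr(n,P)$ members, which proves the first statement.

Now let $l\ge(\alpha(P)+\eps)n$. Since $P$ is not an antichain, the minimum defining $\alpha(P)$ is attained at some $p\in(0,1)$. Take $\lceil e^{cn}\rceil$ independent $p$-random subsets of $[n]$. Two given ones coincide with probability $(p^2+(1-p)^2)^n$. By Hoeffding's inequality, a given ordered choice of $h$ of them has at least $l$ good elements with probability at most $e^{-2\eps^2n}$. For small $c>0$ and large $n$, with positive probability none of these events occurs. This gives the required family. \qed

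\section{Proof of \tref{top}}

We begin with the lower bound. Consider a ladder of $\lfloor n/2\rfloor$-sets with at most $t$ non-monotone elements. A monotone element with a non-constant pattern lies in $F_k\setminus F_0$, and $|F_k\setminus F_0|=|F_0\setminus F_k|\le t$. So at most $2t$ elements have a non-constant pattern, and there are $O(n^{2t}\binom n{\lfloor n/2\rfloor})$ such ladders. Keep each $\lfloor n/2\rfloor$-set independently with probability $p=c'n^{-2t/k}$, and delete one member from every such ladder that survives. If $c'$ is small, the expected number of remaining sets is at least $\frac p2\binom n{\lfloor n/2\rfloor}$.

For the upper bound put $s=\lfloor t/(k+2)\rfloor$; we may assume that $s\ge1$. The sets whose size is outside $[n/3,2n/3]$ form an exponentially small part of $2^{[n]}$. It is therefore enough to apply the following lemma to each of the other levels.

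\begin{lemma}\label{lem:walk}
For all $k,s\ge1$ there is $C$ such that the following holds for large $n$. If $n/3\le r\le2n/3$ and $\cG\subseteq\binom{[n]}r$ has at least $Cn^{-2s}\binom nr$ members, then $\cG$ contains a ladder with at most $(k+2)s$ non-monotone elements.
\end{lemma}

\begin{proof}
At this density we can only expect to find steps that remove $2s$ elements each. We shall arrange that about half of each step takes place inside one fixed set $P$, which is flipped back and forth and is counted only once in (\ref{eq:cost}).

A \textit{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, the \textit{kernel}. Put $K(j)=(2s)!\,j^{2s}$. By the theorem of Erd\H os and Rado \cite{ER}, more than $K(j)$ sets of the same size, at most $2s$, include a sunflower with $j$ members.

Let $N$ be a large constant, to be chosen later. For $0\le a,b\le s$ with $a+b\ge1$, call a pair $(F,P)$ \textit{$(a,b)$-rich} if $F\in\cG$, $|P|=a+b$, and there are $N$ pairwise disjoint sets $Q\subseteq[n]\setminus P$ with
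$$|Q\setminus F|=a,\qquad|Q\cap F|=b,\qquad F\triangle P\triangle Q\in\cG .$$

\begin{claim}\label{clm:rich}
There is $c=c(s)>0$ with the following property. If $C$ is large in terms of $s$ and $N$, then for some $a$, $b$ and $P$ there are at least $c|\cG|$ sets $F$ such that $(F,P)$ is $(a,b)$-rich.
\end{claim}

\begin{proof}[Proof of Claim]
There are at least $c_1|\cG|n^{2s}$ pairs $(F,P)$ with $F\in\cG$ and $|P\cap F|=|P\setminus F|=s$, where $c_1=c_1(s)>0$. Group them according to the $r$-set $Z=F\triangle P$. Within a group, $P$ determines $F$. In each group, all but at most $K(N+1)$ of the sets $P$ belong to a sunflower $P,P_1,\dots,P_N$ from that group. There are at most $\binom nr$ groups, so for large $C$ this is the case for at least half of all pairs.

Let $P_0$ be the kernel of such a sunflower. Put $Q_i=P_i\setminus P_0$, $a=s-|P_0\setminus Z|$ and $b=s-|P_0\cap Z|$. The sets $F$ and $Z$ agree on $Q_i$, so $|Q_i\setminus F|=a$ and $|Q_i\cap F|=b$. Also
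$$F\triangle(P\setminus P_0)\triangle Q_i=Z\triangle P_i\in\cG.$$
Hence $(F,P\setminus P_0)$ is $(a,b)$-rich. An $(a,b)$-rich pair arises in this way from at most $n^{2s-a-b}$ of the original pairs. So for some $(a,b)$ there are at least $c|\cG|n^{a+b}$ rich pairs, where $c=c_1/(2(s+1)^2)$. Averaging over the at most $n^{a+b}$ choices of the second set proves the claim.
\end{proof}

Fix such $a$, $b$ and $P$. Define a bipartite graph whose left and right classes are copies of $\cG$. For each $F$ with $(F,P)$ rich, choose $N$ sets $Q$ as in the definition. Join the left vertex $F$ to each right vertex $F'=F\triangle P\triangle Q$, and give the edge the \textit{label} $Q$. There are at least $cN|\cG|$ edges. The labels at a left vertex are pairwise disjoint. The labels at a right vertex $F'$ are distinct and satisfy $|Q\cap F'|=a$ and $|Q\setminus F'|=b$.

Put $M=4sk$. As long as possible, delete an edge for one of two reasons:
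\begin{itemize}
\item its left end has degree less than $M$ in the current graph;
\item its label is in no $M$-member sunflower formed by labels of current edges at its right end.
\end{itemize}
At each left vertex, fewer than $M$ edges are deleted for the first reason. At each right vertex, at most $K(M)$ edges are deleted for the second reason. Indeed, otherwise their labels would include an $M$-member sunflower, and the first edge deleted from it would not have qualified. We choose $N>(M+K(M))/c$, so that some edges remain.

We now walk in the remaining graph, starting at a non-isolated left vertex, for $k$ rounds of two edges each. Suppose that a round starts at $F$. Let $U$ be the union of the labels used earlier, so that $|U|\le4s(k-1)\le M-4$. Choose an edge $FF'$ whose label $Q$ avoids $U$. At $F'$ the label $Q$ lies in an $M$-member sunflower, say with kernel $Q_0$. Some other member $Q'$ of this sunflower avoids $U$. The round ends at the left vertex $F''=F'\triangle P\triangle Q'$.

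The sets $X=Q\setminus Q_0$ and $X'=Q'\setminus Q_0$ are disjoint and non-empty, and we can put
$$a'=|X\cap F'|=|X'\cap F'|\le s,\qquad b'=|X\setminus F'|=|X'\setminus F'|\le s.$$
We record a sequence of members of $\cG$, beginning with the starting vertex. In each round we extend it as follows.
\begin{itemize}
\item If $a',b'\ge1$, we append $F'$ and $F''$. The step from $F$ to $F'$ adds the elements of $X\cap F'$ and removes $b\le s$ elements outside $P$. The step from $F'$ to $F''$ adds the elements of $X'\setminus F'$ and removes $a\le s$ elements outside $P$.
\item If $a'=0$ or $b'=0$, we append only $F''=F\triangle X\triangle X'$. This step adds $a'+b'\ge1$ elements of $X\cup X'$ and removes $a'+b'\le s$ elements.
\end{itemize}
Labels from different rounds are disjoint from each other and from $P$. So every step adds an element that is changed in no other step, and the first $k+1$ recorded sets form a ladder. Every step removes at most $s$ elements outside $P$. By (\ref{eq:cost}) the ladder has at most $|P|+ks\le(k+2)s$ non-monotone elements.
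\end{proof}

\end{document}
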